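\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\wt}{\widetilde}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\title[Connection coefficients: an elementary proof]
{An elementary computation of the connection coefficients
for basic Harish-Chandra series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Stokman expressed the connection coefficients of the basic Harish-Chandra
series in theta functions. We give an elementary proof of his theorem, for all
root system data and all multiplicity functions. We expand the series in rank
one eigenfunctions with shifted spectral parameters. The expansion is symmetric
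under the relevant simple reflection, so the rank one connection formula applies
term by term. The rank one formula is derived from Liouville's theorem. The only
input from the theory of special functions is the difference equation and the
three term recurrence of the Askey-Wilson polynomials.
\end{abstract}
\maketitle

\section{Introduction}

The basic Harish-Chandra series is the eigenfunction of the
Macdonald-Koornwinder difference operator that behaves as a plane wave far
inside a given Weyl chamber. Its connection coefficients compare the
eigenfunctions belonging to different chambers. Heckman and Opdam \cite{HO}
found them in the differential case, and Stokman \cite{St} in the difference
case. They give elliptic solutions of dynamical Yang-Baxter and reflection
equations, see \cite{StL}.

This paper gives a direct proof of Stokman's theorem that works with one
explicit difference operator. Subsections \ref{data} and \ref{series} contain
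the definitions and Subsection \ref{statement} the theorem. In Subsection
\ref{method} we outline the proof and compare it with earlier work.

\subsection{Initial data}\label{data}
We use the setting of \cite{St}. Fix $0<q<1$. Let $R_0$ be a reduced irreducible
crystallographic root system in a Euclidean space $E$, which it need not span.
Let $\alpha_1,\ldots,\alpha_n$ be simple roots, $R_0^+$ the positive roots, $Q$
the root lattice and $Q^+=\sum_j\ZZ_{\geq0}\alpha_j$. The Weyl group $W_0$ has
simple reflections $s_j$, unit element $e$ and longest element $w_0$. We write
$\beta(z)=(\beta,z)$ for $z$ in the complexification $E_\CC$.

Put either $\mu_\alpha=1$ for all roots (untwisted case) or
$\mu_\alpha=(\alpha,\alpha)/2$ for all roots (twisted case). Set
$q_\alpha=q^{\mu_\alpha}$ and $\wt\alpha=\mu_\alpha\alpha^\vee$, so that
$\wt\alpha^\vee=\alpha/\mu_\alpha$. The $\wt\alpha$ form a root system $\wt R_0$.
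Choose full lattices $\Lambda\supset R_0$ and $\wt\Lambda\supset\wt R_0$ in $E$
with $(\Lambda,\alpha^\vee)\subseteq\ZZ$ and
$(\wt\Lambda,\wt\alpha^\vee)\subseteq\ZZ$ for all $\alpha\in R_0$.

A multiplicity function consists of real numbers
$\kappa_\alpha,\kappa_{2\alpha},\kappa_{\alpha^{(1)}},\kappa_{2\alpha^{(1)}}$,
depending only on $W_0\alpha$, such that
\begin{align}
(\wt\Lambda,\wt\alpha^\vee)=\ZZ\quad&\Longrightarrow\quad
\kappa_{\alpha^{(1)}}=\kappa_\alpha,\quad
\kappa_{2\alpha^{(1)}}=\kappa_{2\alpha},\label{P1}\\
(\Lambda,\alpha^\vee)=\ZZ\quad&\Longrightarrow\quad
\kappa_{2\alpha}=\kappa_\alpha,\quad
\kappa_{2\alpha^{(1)}}=\kappa_{\alpha^{(1)}}.\label{P2}
\end{align}
The Askey-Wilson parameters are
\[
(a_\alpha,b_\alpha,c_\alpha,d_\alpha)=
\bigl(q^{\kappa_\alpha+\kappa_{2\alpha}},-q^{\kappa_\alpha-\kappa_{2\alpha}},
q_\alpha q^{\kappa_{\alpha^{(1)}}+\kappa_{2\alpha^{(1)}}},
-q_\alpha q^{\kappa_{\alpha^{(1)}}-\kappa_{2\alpha^{(1)}}}\bigr).
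\]
A tilde on these parameters, or on a rank one object built from them, means that
$\kappa_{2\alpha}$ and $\kappa_{\alpha^{(1)}}$ are interchanged. We call the
result the dual object. As usual $(X;p)_r=\prod_{j=0}^{r-1}(1-p^jX)$ and
$\theta(X;p)=(X;p)_\infty(p/X;p)_\infty$, and several arguments denote a product.

\subsection{Basic Harish-Chandra series}\label{series}
Put
\begin{align*}
A_\alpha(X)&=\frac{(1-a_\alpha X)(1-b_\alpha X)(1-c_\alpha X)(1-d_\alpha X)}
{\wt a_\alpha(1-X^2)(1-q_\alpha^2X^2)},\\
B_\alpha(X)&=\frac{(1-a_\alpha X)(1-b_\alpha X)}{\wt a_\alpha^{1/2}(1-X^2)},\\
K_\alpha(X)&=\frac{(q_\alpha^2X^2;q_\alpha^2)_\infty}
{(q_\alpha^2X/a_\alpha,q_\alpha^2X/b_\alpha,q_\alpha^2X/c_\alpha,
q_\alpha^2X/d_\alpha;q_\alpha^2)_\infty},
\end{align*}
and
\[
\rho=\frac12\sum_{\alpha\in R_0^+}(\kappa_\alpha+\kappa_{\alpha^{(1)}})
\wt\alpha^\vee,\qquad
\wt\rho=\frac12\sum_{\alpha\in R_0^+}(\kappa_\alpha+\kappa_{2\alpha})\alpha^\vee.
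\]
Let $\mathcal O$ be the set of roots of minimal length in $\wt R_0$. For
$\nu\in\mathcal O$ we have $(\nu,\wt\alpha^\vee)\in\{0,\pm1\}$ unless
$\nu=\pm\wt\alpha$. Write $(T_\nu f)(z)=f(z+\nu)$ and
$\chi(\xi)=\sum_{\nu\in\mathcal O}q^{(\nu,\xi)}$. The Macdonald-Koornwinder
operator of \cite[\S1.2]{St} is
\begin{align*}
L&=\sum_{\nu\in\mathcal O}V_\nu(z)(T_\nu-1)+\chi(\rho),\\
V_\nu(z)&=\prod_{\gamma\in R_0:\,(\nu,\wt\gamma^\vee)=2}A_\gamma(q^{\gamma(z)})
\prod_{\gamma\in R_0:\,(\nu,\wt\gamma^\vee)=1}B_\gamma(q^{\gamma(z)}).
\end{align*}
The equation $L\Phi(\cdot,\xi)=\chi(\xi)\Phi(\cdot,\xi)$ has a unique formal
solution
\begin{equation}\label{Phi}
\Phi(z,\xi)=q^{(\rho-\xi,\wt\rho+w_0z)}
\prod_{\gamma\in R_0^+}\wt K_\gamma(q^{-\wt\gamma(\xi)})
\sum_{\beta\in Q^+}\Gamma_\beta(\xi)q^{-\beta(z)},\qquad\Gamma_0=1,
\end{equation}
see \eqref{Gamma} below. The \emph{basic Harish-Chandra series} is the
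meromorphic function on $E_\CC\times E_\CC$ that has this expansion when $\xi$ is
generic and the $q^{-\alpha_j(z)}$ are small. (The factor $\mathcal S(z)^{-1}$ of
\cite[Thm.~1.1]{St} has been absorbed in the sum.)

\subsection{Connection coefficients}\label{statement}
Let $\mathcal F$ be the field of meromorphic functions on $E_\CC\times E_\CC$
that are periodic under $\wt\Lambda\times\Lambda$. Define $i^*$ by
$\alpha_{i^*}=-w_0\alpha_i$. Put
\[
\ee_\alpha(x,y)=q^{-\frac1{2\mu_\alpha}(\kappa_\alpha+\kappa_{2\alpha}-x)
(\kappa_\alpha+\kappa_{\alpha^{(1)}}-y)}\,
\frac{\theta(\wt a_\alpha q^y,\wt b_\alpha q^y,\wt c_\alpha q^y,
d_\alpha q^{y-x}/\wt a_\alpha;q_\alpha^2)}
{\theta(q^{2y},d_\alpha q^{-x};q_\alpha^2)}
\]
and let $\wt\ee_\alpha$ be its dual. The following theorem combines
\cite[Def./Thm.~1.5]{St} and \cite[Thm.~1.6]{St}.

\begin{thm}\label{main}
For $\sigma\in W_0$ there are unique $m^\sigma_{\tau_1,\tau_2}\in\mathcal F$
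\textup{(}$\tau_1,\tau_2\in W_0$\textup{)} such that
\[
\Phi(\sigma^{-1}z,\tau_2^{-1}\xi)=\sum_{\tau_1\in W_0}
m^\sigma_{\tau_1,\tau_2}(z,\xi)\Phi(z,\tau_1^{-1}\xi).
\]
We have $m^{s_i}_{\tau_1,\tau_2}=0$ unless $\tau_1\in\{\tau_2,\tau_2s_{i^*}\}$,
and
\begin{align*}
m^{s_i}_{e,e}(z,\xi)&=
\frac{\ee_{\alpha_i}(\alpha_i(z),\wt\alpha_{i^*}(\xi))-
\wt\ee_{\alpha_i}(\wt\alpha_{i^*}(\xi),\alpha_i(z))}
{\wt\ee_{\alpha_i}(\wt\alpha_{i^*}(\xi),-\alpha_i(z))},\\
m^{s_i}_{s_{i^*},e}(z,\xi)&=
\frac{\ee_{\alpha_i}(\alpha_i(z),-\wt\alpha_{i^*}(\xi))}
{\wt\ee_{\alpha_i}(\wt\alpha_{i^*}(\xi),-\alpha_i(z))}.
\end{align*}
\end{thm}

\begin{rema}
The statement presupposes that \eqref{Phi} continues to all of
$E_\CC\times E_\CC$. That is a separate theorem \cite[Thm.~1.1]{St}, which we do
not reprove. The computation does not depend on it. For generic real $\xi$ we
show directly that \eqref{Phi} converges, that it continues across the wall
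$\alpha_i(z)=0$, and that the connection formula holds there. The identity
theorem then carries the formula to the global function.
\end{rema}

\subsection{The method and earlier work}\label{method}
In \cite{St} the connection matrices are obtained from a basis of solutions of the
bispectral quantum Knizhnik-Zamolodchikov equations \cite{vMS,vM}, through the
difference Cherednik-Matsuo correspondence. Their entries are found by taking
limits along a wall, using the rank reduction of \cite{LS} in three cases. The
resulting rank one formula is taken from \cite{StQ}. There it is deduced from the
${}_8\phi_7$ solutions of \cite{IR,KS} and the transformation formulas
\cite[(III.23), (III.36), (III.37)]{GR}.

We use none of these results. The proof has two parts.
\begin{enumerate}
\item In rank one (Section \ref{rankone}) the two unknown coefficients, suitably
normalized, are elliptic functions with at most one simple pole. So they are
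constant, and two evaluations show that both equal $1$.
\item In any rank (Section \ref{cocycle}) the operator $L$ acts on the rank one
solutions by shifting the spectral parameter, symmetrically under $s_i$. Hence
$\Phi$ is a symmetric series of shifted rank one solutions. The rank one
connection coefficients are periodic under these shifts, so they factor out of
the series.
\end{enumerate}
Part (2) gives the existence, the vanishing and the values of the connection
coefficients at once.

Several ideas come from earlier work. Reduction to rank one along a wall is the
strategy of \cite{HO,LS,St}. The symmetric form of Proposition \ref{conn} is that
of \cite{StQ}, and determining connection coefficients from their poles and
multipliers goes back to Birkhoff \cite{Bi}. Deriving selfduality from the
polynomial case is in the spirit of \cite{NS}. The relation \eqref{quasi} is of
the kind imposed on Baker-Akhiezer functions in \cite{Ch}. The factorization in
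Lemma \ref{half} is due to Ruijsenaars \cite{Ru}, see also \cite[\S4]{StQ}.
Expansions in eigenfunctions of a simpler operator occur in \cite{HOS} for
$q$-Toda functions and in \cite{LNS} for the elliptic Ruijsenaars operators. We
are not aware of an earlier use of such an expansion for the present problem.

\section{Notations}

Fix $i$ and write $\alpha=\alpha_i$, $s=s_i$, $\mu=\mu_\alpha$ and
$p=q_\alpha^2$. We omit the index $\alpha$ from $a,b,c,d,A,B,K$ and the base $p$
from $\theta$. The parameters satisfy
\begin{equation}\label{par}
abcd=p\wt a^2,\qquad\wt a\wt b=ab,\qquad\wt a\wt c=ac,\qquad\wt a\wt d=ad.
\end{equation}
Products $\prod_\zeta$ run over the four parameters $\zeta=a,b,c,d$. Let
$S(X)=\prod_\zeta(pX/\zeta;p)_\infty$ be the denominator of $K$. Then
\begin{equation}\label{AK}
A(X^{-1})=\frac{\wt a\prod_\zeta(1-X/\zeta)}{(1-X^2)(1-X^2/p)}
=\frac{\wt aK(X)}{K(X/p)}.
\end{equation}

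We always write $X=p^{-x}$ and $Y=p^{-y}$. Define real numbers $x_0,y_0$ by
$a=p^{x_0}$ and $\wt a=p^{y_0}$. The plane wave $w(x,y)=p^{(x_0-x)(y_0-y)}$
satisfies
\[
w(x-1,y)=\wt aYw(x,y),\qquad w(x,y-1)=aXw(x,y).
\]
Put $h=d/\wt a=\wt d/a$. The rescaled function
$\ee(x,y):=\ee_\alpha(2\mu x,2\mu y)$ and its dual are
\[
\ee(x,y)=\frac{\theta(\wt a/Y,\wt b/Y,\wt c/Y,hX/Y)}{w(x,y)\,\theta(Y^{-2},dX)},
\qquad
\wt\ee(y,x)=\frac{\theta(a/X,b/X,c/X,hY/X)}{w(x,y)\,\theta(X^{-2},\wt dY)}.
\]
Both are $1$-periodic in $x$ and in $y$, by \eqref{par} and
$\theta(pX)=-X^{-1}\theta(X)$.

``Generic'' means outside a countable union of proper analytic subsets. The letter
$C$ denotes a constant that may change from line to line. We write $|\beta|$ for
the sum of the coordinates of $\beta\in\ZZ_{\geq0}^n\simeq Q^+$. Our estimates
use the usual majorant principle:
\begin{equation}\label{maj}
|f_\beta|\leq C^{|\beta|}+\sum_{0\neq\gamma\leq\beta}C^{|\gamma|}|f_{\beta-\gamma}|
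\ \text{ for all }\beta\quad\Longrightarrow\quad
|f_\beta|\leq(2C_1)^{|\beta|}.
\end{equation}
Here $C_1>C$ is chosen with $\sum_{\gamma\neq0}(C/C_1)^{|\gamma|}\leq\frac12$.
Indeed $|f_0|\leq1$, and $|f_\beta|\leq2C_1^{|\beta|}$ by induction.

\section{The connection problem in rank one}\label{rankone}

Up to Subsection \ref{halfsection} the four multiplicities attached to $\alpha$
are arbitrary real numbers. Hence every statement has a dual version.

\subsection{The asymptotically free solution}
The Askey-Wilson operator is
\[
(\mathcal Df)(x)=A(X)\bigl(f(x-1)-f(x)\bigr)+A(X^{-1})\bigl(f(x+1)-f(x)\bigr)
+(\wt a+\wt a^{-1})f(x).
\]
For $f(x)=w(x,y)g(X)$, the equation $\mathcal Df=(Y+Y^{-1})f$ multiplied by $Y$
reads
\begin{multline}\label{geq}
YA(X)\bigl(\wt aYg(pX)-g(X)\bigr)+A(X^{-1})\bigl(\wt a^{-1}g(X/p)-Yg(X)\bigr)\\
=(1-\wt aY)(1-Y/\wt a)g(X).
\end{multline}
Expand $A(X)=\sum_jA_jX^j$ and $A(X^{-1})=\sum_jA_j'X^j$ at $X=0$. A power series
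$g=\sum_rg_rX^r$ solves \eqref{geq} if and only if, for all $r\geq1$,
\begin{equation}\label{grec}
(1-p^r)(1-p^rY^2)g_r=\sum_{j=1}^r\bigl((A_j+A_j')p^rY-\wt aA_jp^{2r-j}Y^2
-\wt a^{-1}A_j'p^j\bigr)g_{r-j}.
\end{equation}
So for $(pY^2;p)_\infty\neq0$ the solution is unique up to a scalar. Let
$g(X,Y)=\sum_rg_r(Y)X^r$ be the solution with $g_0=1$. By \eqref{grec},
$(pY^2;p)_r\,g_r(Y)$ is a polynomial. Define
\[
F(X,Y)=\wt K(Y)g(X,Y),\qquad\phi(x,y)=w(x,y)F(X,Y).
\]

\begin{lem}\label{bounds}
{\bf (i)} The function $S(X)\wt S(Y)F(X,Y)$ is entire on $\CC^2$ and depends
continuously on the multiplicities.

{\bf (ii)} For $\delta>0$ there are $C$ and $N$ such that
\[
|g_r(Y)|\leq C^r,\qquad|S(X)g(X,Y)|\leq C(1+|Y|)^N\quad(|X|\leq2)
\]
for all $Y$ with $\inf_{j\geq1}|1-p^jY^2|\geq\delta$.
\end{lem}
\begin{proof}
For $Y$ as in (ii) we have $1+p^r|Y|^2\leq(1+2/\delta)|1-p^rY^2|$. The coefficient
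of $g_{r-j}$ in \eqref{grec} is bounded by $C^j(1+p^r|Y|^2)$. Hence
$|g_r|\leq C^r$ by \eqref{maj}, and $g$ converges on a disc that depends only on
$\delta$.

Put $g^*(X)=(\wt aYg(pX)-g(X))/(1-pX^2)$. By \eqref{AK}, equation \eqref{geq}
becomes
\begin{align*}
g^*(X/p)\prod_\zeta(1-X/\zeta)&=\wt a^{-1}Yg^*(X)\prod_\zeta(1-\zeta X)\\
&\qquad-(1-\wt aY)(1-Y/\wt a)(1-X^2)g(X),\\
g(X/p)&=\wt aYg(X)-(1-X^2/p)g^*(X/p).
\end{align*}
Since $S(X/p)=S(X)\prod_\zeta(1-X/\zeta)$, the vector $v=(Sg,Sg^*)^t$ satisfies
$v(X/p)=M(X,Y)v(X)$ for a polynomial matrix $M$. Iteration continues $Sg$ to all
$X\in\CC$ and gives the second bound.

It follows that the Taylor series in $X$ of $(pY^2;p)_\infty S(X)g(X,Y)$ converges
locally uniformly where $(pY^2;p)_\infty\neq0$. Its coefficients are entire in $Y$,
so by the maximum principle it converges locally uniformly on $\CC^2$. All bounds
are locally uniform in the multiplicities. This proves (i).
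\end{proof}

\subsection{Selfduality}
We use two classical identities, see \cite{AW} and \cite[\S14.1]{KLS}. Let
$\wt a^2\notin p^\ZZ$ and let $P_k(X)=X^{-k}+\cdots+X^k$ be the monic Askey-Wilson
polynomials in base $p$. For $k\geq1$ and $Y=\wt a^{-1}p^{-k}$ we have
$\mathcal DP_k=(Y+Y^{-1})P_k$ and
\[
(X+X^{-1})P_k=P_{k+1}+J_0(Y)P_k+J_1(Y)P_{k-1},
\]
where $J_0(Y)=a+a^{-1}-\wt A(Y)-\wt A(Y^{-1})$ and
$J_1(Y)=\wt A(Y)\wt A(p^{-1}Y^{-1})$.

\begin{lem}\label{dual}
We have $\phi(x,y)=\wt\phi(y,x)$. In particular
$\wt{\mathcal D}\phi(x,\cdot)=(X+X^{-1})\phi(x,\cdot)$.
\end{lem}
\begin{proof}
By continuity we may assume $\wt a^2\notin p^\ZZ$. Uniqueness in \eqref{grec} gives
$P_k=X^{-k}g(X,\wt a^{-1}p^{-k})$. So
\[
(X+X^{-1})g(X,Y)=X^{-1}g(X,Y/p)+J_0(Y)g(X,Y)+J_1(Y)Xg(X,pY)
\]
holds for infinitely many $Y$. It then holds identically, because the coefficient
of each power of $X$ is rational in $Y$. By the dual of \eqref{AK}, this is the
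equation $\wt{\mathcal D}\phi(x,\cdot)=(X+X^{-1})\phi(x,\cdot)$.

At $Y=0$, equation \eqref{geq} says $A(X^{-1})g(X/p,0)=\wt ag(X,0)$. Hence
$F(X,0)=K(X)$ by \eqref{AK}. Now expand $F$ in powers of $Y$ near the origin.
Uniqueness for the dual equation gives $F(X,Y)=K(X)\wt g(Y,X)$.
\end{proof}

\subsection{The connection formula}
Let $y$ be generic. The Casorati determinant
\begin{multline*}
\phi(x,y)\phi(x-1,-y)-\phi(x-1,y)\phi(x,-y)\\
=\wt a\,w(x,y)w(x,-y)\wt K(Y)\wt K(Y^{-1})\bigl(Y^{-1}-Y+O(X)\bigr)
\end{multline*}
has no zeros for small $X$. Therefore every meromorphic solution of
$\mathcal Df=(Y+Y^{-1})f$ has a unique expression
\begin{equation}\label{basis}
f(x)=n_+(x)\phi(x,y)+n_-(x)\phi(x,-y)
\end{equation}
with $1$-periodic meromorphic $n_\pm$. They are obtained from $f(x)$ and $f(x-1)$
by Cramer's rule.

\begin{prop}\label{conn}
We have
\[
\wt\ee(y,x)\phi(x,y)+\wt\ee(y,-x)\phi(-x,y)=
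\ee(x,y)\phi(x,y)+\ee(x,-y)\phi(x,-y).
\]
\end{prop}
\begin{proof}
By Lemma \ref{bounds}(i) we may take the multiplicities generic. Then the squares,
pairwise products and pairwise quotients of $a,b,c,d$ lie outside $p^\ZZ$, and
likewise for the dual parameters.

\emph{Step 1: special values.} At $Y=1/\wt a$ the constant $1$ solves \eqref{geq},
so $g(X,1/\wt a)=1$. The dual statement and Lemma \ref{dual} give
\begin{equation}\label{eval}
\phi(x_0,y)=K(1/a)\neq0.
\end{equation}
Suppose $Y^2=p^{-r}$ with $r\in\ZZ_{\geq0}$. The entire function
$(pY^2;p)_\infty g_j(Y)$ vanishes at this point for $j<r$. So $\phi(x,y)$ is
$w(x,y-r)$ times a power series in $X$. The point $y-r$ corresponds to $Y^{-1}$,
where the eigenvalue is the same and uniqueness holds. Thus $\phi(\cdot,y)$ and
$\phi(\cdot,y-r)$ are proportional, and by \eqref{eval} they are equal. Dually,
\begin{equation}\label{quasi}
\phi(x,y)=\phi(x-r,y)\qquad\text{if }X^2=p^{-r},\ r\in\ZZ_{\geq0}.
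\end{equation}

\emph{Step 2: poles.} Fix a generic $y$. The left hand side $f$ of the proposition
solves $\mathcal Df=(Y+Y^{-1})f$, since $\mathcal D$ commutes with $x\mapsto-x$ and
with $1$-periodic factors. We have $f=H(X)+H(X^{-1})$, where
\[
H(X)=\wt\ee(y,x)\phi(x,y)=
\frac{\theta(a/X,b/X,c/X,hY/X)}{\theta(X^{-2},\wt dY)}F(X,Y).
\]
Let $p^{-2x_1}=p^{-r}$ with $r\in\ZZ_{\geq0}$. Then
$H(X^{-1})=\wt\ee(y,2x_1-x)\phi(2x_1-r-x,y)$. By \eqref{quasi}, the at most simple
poles of $H(X)$ and $H(X^{-1})$ at $x=x_1$ cancel. By symmetry $f$ is regular
wherever $X^2\in p^\ZZ$. Moreover $S(X^{-1})$ divides $\theta(aX,bX,cX,dX)$. So by
Lemma \ref{bounds}(i), $\theta(dX)f$ is holomorphic for small $X\neq0$.

Write $f$ as in \eqref{basis}. By Cramer's rule $n_\pm(x)w(x,\pm y)$ is a function
of $X$, and $\theta(dX)n_\pm(x)$ is holomorphic for small $X$. Hence
$k_\pm=n_\pm(x)/\ee(x,\pm y)$ is a meromorphic function of $X\in\CC^*/p^\ZZ$. Its
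only possible pole is a simple one, at the zero of $\theta(hXY^{\mp1})$. So $k_\pm$
is constant, and
\begin{equation}\label{k}
f(x)=k_+\ee(x,y)\phi(x,y)+k_-\ee(x,-y)\phi(x,-y).
\end{equation}

\emph{Step 3: $k_+=1$.} Take $X$ small with $hXY\in p^\ZZ$. Then
$\wt\ee(y,-x)=\ee(x,-y)=0$ and $\phi(x,y)\neq0$, so $\wt\ee(y,x)=k_+\ee(x,y)$. By
periodicity this also holds at $hXY=1$. There \eqref{par} gives
\[
(\wt a/Y,\,\wt b/Y,\,\wt c/Y,\,hX/Y)=(dX,\,pX/c,\,pX/b,\,Y^{-2}),
\]
as well as $hY/X=X^{-2}$ and $\wt dY=a/X$. So $\ee(x,y)$ and $\wt\ee(y,x)$ both
equal $\theta(b/X,c/X)/w(x,y)\neq0$.

\emph{Step 4: $k_-=1$.} We have $\wt\ee(y,x_0)=\theta(ab,ac)$ and
$\wt\ee(y,-x_0)=0$, while $\phi(-x_0,y)$ is finite since $S(a)\neq0$. By
\eqref{eval}, equation \eqref{k} at $x=x_0$ becomes
\[
\theta(ab,ac)=\ee(x_0,y)+k_-\ee(x_0,-y).
\]
On the other hand, $\ee(x_0,y)$ is a function of $Y\in\CC^*/p^\ZZ$ whose poles are
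simple and lie at fixed points of $Y\mapsto Y^{-1}$. They cancel in
$\ee(x_0,y)+\ee(x_0,-y)$, which is therefore constant. Its value at $y=y_0$ is
$\theta(\wt a\wt b,\wt a\wt c)=\theta(ab,ac)$. Hence $k_-=1$.
\end{proof}

Equivalently,
\begin{equation}\label{mform}
\phi(-x,y)=m_+(x,y)\phi(x,y)+m_-(x,y)\phi(x,-y),
\end{equation}
where
\[
m_+(x,y)=\frac{\ee(x,y)-\wt\ee(y,x)}{\wt\ee(y,-x)},\qquad
m_-(x,y)=\frac{\ee(x,-y)}{\wt\ee(y,-x)}.
\]

\subsection{Half steps}\label{halfsection}
Put $(\mathcal Nf)(x)=B(X)f(x-\frac12)+B(X^{-1})f(x+\frac12)$.

\begin{lem}\label{half}
{\bf (i)} If $(\wt\Lambda,\wt\alpha^\vee)=\ZZ$, then
$\mathcal N\phi(\cdot,y)=(Y^{1/2}+Y^{-1/2})\phi(\cdot,y)$ and the $m_\pm$ are
$\frac12$-periodic in $x$.

{\bf (ii)} If $(\Lambda,\alpha^\vee)=\ZZ$, then
$\wt{\mathcal N}\phi(x,\cdot)=(X^{1/2}+X^{-1/2})\phi(x,\cdot)$ and the $m_\pm$ are
$\frac12$-periodic in $y$.
\end{lem}
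\begin{proof}
(i) By \eqref{P1} we have $(c,d)=(p^{1/2}a,p^{1/2}b)$ and $\wt a=-ab$. Hence
\[
B(X)B(p^{1/2}X)=A(X),\qquad B(X)+B(X^{-1})=\wt a^{1/2}+\wt a^{-1/2}.
\]
So $\mathcal N^2$ and $\mathcal D+2$ have the same coefficients of $f(x\pm1)$ and
agree on constants. They are therefore equal, and $\mathcal N$ commutes with
$\mathcal D$. By uniqueness $\mathcal N\phi$ is a multiple of $\phi$, and the leading
term gives the eigenvalue.

Now apply $\mathcal N$ to \eqref{mform}. The three functions $\phi$ in it have the
same eigenvalue, and $m_\pm(x-\frac12,y)=m_\pm(x+\frac12,y)$. So \eqref{mform} also
holds with the coefficients $m_\pm(x+\frac12,y)$. The uniqueness in \eqref{basis}
gives the periodicity.

(ii) The equation is the dual of (i), by \eqref{P2} and Lemma \ref{dual}. Apply
$\wt{\mathcal N}$ to \eqref{mform} in the variable $y$ and argue as before.
\end{proof}

\section{The connection cocycle}\label{cocycle}

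We use the spectral variable $\eta=-w_0\xi$ and write $\Phi_\eta(z)=\Phi(z,\xi)$.
Then $\wt\alpha_{i^*}(\xi)=\wt\alpha(\eta)$ and $\chi(\xi)=\chi(\eta)$, and
$s_{i^*}\xi$ corresponds to $s\eta$. The plane wave in \eqref{Phi} is
$\mathcal W_\eta=q^{(\rho-\eta,\wt\rho-z)}$, and $\xi$ may be replaced by $\eta$ in
the product over $R_0^+$. Put
\[
x=\tfrac12(z,\wt\alpha^\vee),\qquad y=\tfrac12(\eta,\alpha^\vee),\qquad
t^\beta=q^{-\beta(z)},\qquad t_j=t^{\alpha_j},
\]
so that $X=t_i$ and $Y=q^{-\wt\alpha(\eta)}$. Write $v^\perp=\frac12(v+sv)$ for
$v\in E_\CC$. Since $(\wt\rho,\wt\alpha^\vee)=2x_0$ and $(\rho,\alpha^\vee)=2y_0$,
\[
\phi_\eta(z):=\mathcal W_\eta F(X,Y)
=q^{(\rho-\eta,\wt\rho^\perp-z^\perp)}\phi(x,y).
\]
The last prefactor is $s$-invariant in $z$ and in $\eta$. So \eqref{mform} gives
\begin{equation}\label{mform2}
\phi_\eta(sz)=m_+(x,y)\phi_\eta(z)+m_-(x,y)\phi_{s\eta}(z).
\end{equation}
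By Lemma \ref{half} the $m_\pm(x,y)$ belong to $\mathcal F$. In particular they are
unchanged when $\eta$ is translated by $Q$.

\subsection{The action of $L$ on rank one solutions}
Call a difference operator $P$ in $z$ \emph{admissible} if there is a finite
expansion
\begin{equation}\label{adm}
P\phi_\eta=\sum_{\beta\in Q}\ell_\beta(\eta)\phi_{\eta-\beta},\qquad
\ell_{s\beta}(s\eta)=\ell_\beta(\eta),
\end{equation}
with meromorphic $\ell_\beta$. Admissible operators form an algebra. Let
$\mathcal P$ be the span of the $t^\beta$ ($\beta\in Q$), and let $\mathcal P^s$ be
its subalgebra of $s$-invariants.

Write $V_\nu=C_\nu G_\nu$, where $C_\nu$ collects the factors with
$\gamma=\pm\alpha$. Thus $C_\nu$ is $1$, $B(X^{-1})$ or $A(X^{-1})$ when
$(\nu,\wt\alpha^\vee)$ is $0$, $1$ or $2$, and $C_{s\nu}=sC_\nu$.

\begin{lem}\label{key}
For $\nu\in\mathcal O$ and $f\in\mathcal P$ the operator
\[
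P_\nu[f]=fC_\nu(T_\nu-1)+(sf)C_{s\nu}(T_{s\nu}-1)
\]
is admissible.
\end{lem}
\begin{proof}
(a) \emph{Multiplication by an element of $\mathcal P^s$ is admissible.} For
$\beta\in Q$ and $l=(\beta,\alpha^\vee)$ we have
\[
t^\beta+t^{s\beta}=q^{-(\beta^\perp,z)}(X^{l/2}+X^{-l/2}).
\]
The first factor sends $\phi_\eta$ to
$q^{-(\beta^\perp,\wt\rho)}\phi_{\eta-\beta^\perp}$. If $l$ is even, the second acts
on $\phi$ as a polynomial in $\wt{\mathcal D}$, by Lemma \ref{dual}. If $l$ is odd,
it acts as an odd polynomial in $\wt{\mathcal N}$, by Lemma \ref{half}(ii). Either
operator commutes with $y\mapsto-y$ and shifts $y$ by elements of $l/2+\ZZ$. So the
total shifts of $\eta$ lie in $-\beta+\ZZ\alpha$, and \eqref{adm} holds.

(b) \emph{$P_\nu[1]$ is admissible.} We may assume $(\nu,\wt\alpha^\vee)\geq0$. For
the values $0$, $1$ and $2$, the operator $P_\nu[1]$ is respectively
\[
2(T_\nu-1),\qquad T_{\nu^\perp}\mathcal N-\wt a^{1/2}-\wt a^{-1/2},\qquad
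\mathcal D-\wt a-\wt a^{-1}.
\]
Each has $\phi_\eta$ as an eigenfunction, with an eigenvalue that is $s$-invariant
in $\eta$. In the second case this is Lemma \ref{half}(i).

(c) \emph{The general case.} If $s\nu=\nu$, then
$P_\nu[f]=\frac12(f+sf)P_\nu[1]$. Otherwise $T_\nu$ scales $t^\beta$ and
$t^{s\beta}$ by different factors whenever $\beta\neq s\beta$. So we can write
$f=f_1+T_\nu f_2$ with $f_1,f_2\in\mathcal P^s$. The product rule gives
\[
P_\nu[f]=f_1P_\nu[1]+P_\nu[1]\circ f_2-f_3,
\]
where $f_3$ is the $s$-invariant function obtained by applying $P_\nu[1]$ to $f_2$.
It remains to check that $f_3\in\mathcal P$.

Let $(Q,\alpha^\vee)=\epsilon\ZZ$ with $\epsilon\in\{1,2\}$. If $\epsilon=1$, then
$(b,d)=(-1,-p^{1/2})$ by \eqref{P2}. So for both values of $\epsilon$ we may take
$1-X^\epsilon$ as denominator of $B(X^{-1})$ and
$(1-X^\epsilon)(1-p^{-\epsilon/2}X^\epsilon)$ as denominator of $A(X^{-1})$. The
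last factor divides
\[
(T_{\wt\alpha}-1)(t^\beta+t^{s\beta})=(p^{l/2}-1)t^{s\beta}(1-p^{-l/2}X^l).
\]
Hence $C_\nu(T_\nu-1)f_2=f_4/(1-X^\epsilon)$ with $f_4\in\mathcal P$, and
$f_3=(f_4-X^\epsilon sf_4)/(1-X^\epsilon)$. This lies in $\mathcal P$, because
$1-X^\epsilon$ divides $f_4-sf_4$.
\end{proof}

\subsection{Expansion in rank one solutions}
The coefficient $V_\nu$ is a convergent power series
$\sum_{\gamma\in Q^+}V_{\nu,\gamma}t^\gamma$. The values of $A_\gamma$ and $B_\gamma$
at $0$ and $\infty$ show that its constant term is $q^{(\rho,\nu)}$. So
$V_0:=\chi(\rho)-\sum_{\nu\in\mathcal O}V_\nu$ has constant term zero. The
eigenvalue equation for \eqref{Phi} is then the recurrence
\begin{equation}\label{Gamma}
\bigl(\chi(\eta)-\chi(\eta-\beta)\bigr)\Gamma_\beta=
\sum_{\nu\in\mathcal O\cup\{0\}}\ \sum_{0\neq\gamma\leq\beta}
V_{\nu,\gamma}\,q^{(\eta-\rho-\beta+\gamma,\nu)}\Gamma_{\beta-\gamma}.
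\end{equation}
For $\beta\neq0$ and generic $\eta$ the factor on the left is nonzero, since
$\mathcal O$ and $R_0$ have the same span.

Put $Q_s^+=Q^+\cap sQ^+$ and
$K^\perp(\eta)=\prod_{\gamma\in R_0^+\setminus\{\alpha\}}
\wt K_\gamma(q^{-\wt\gamma(\eta)})$. Note that $K^\perp(s\eta)=K^\perp(\eta)$.

\begin{prop}\label{expansion}
{\bf (i)} There are meromorphic functions $u_\beta$ with
$u_{s\beta}(s\eta)=u_\beta(\eta)$ such that, as formal series,
\begin{equation}\label{exp}
\Phi_\eta=K^\perp(\eta)\sum_{\beta\in Q_s^+}u_\beta(\eta)\phi_{\eta-\beta}.
\end{equation}

{\bf (ii)} Let $\eta\in E$ be real and generic. Then \eqref{Phi} converges for
small $t_1,\ldots,t_n$. For some $\varepsilon>0$ the series \eqref{exp}, multiplied
by $S(X)$, converges normally on compact subsets of the convex set
\[
U=\{z\in E_\CC\mid|X|<2,\ |t_j|<\varepsilon\ (j\neq i)\}.
\]
Its sum gives the meromorphic continuation of $\Phi_\eta$ to $U$.
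\end{prop}
\begin{proof}
(i) For $\beta=\sum_jn_j\alpha_j$ put $\deg\beta=\deg t^\beta=\sum_{j\neq i}n_j$.
This degree is $s$-invariant, and it is positive on $R_0^+\setminus\{\alpha\}$. So
the part $G_{\nu,k}$ of $G_\nu$ of degree $k$ is a polynomial in the $t_j$, and
$sG_{\nu,k}=G_{s\nu,k}$. Thus
\[
L=\chi(\rho)+\sum_{k\geq0}L_k,\qquad
L_k=\frac12\sum_{\nu\in\mathcal O}P_\nu[G_{\nu,k}].
\]
Each $L_k$ is admissible by Lemma \ref{key}.

The power series $\mathcal W_\eta^{-1}L_k\phi_\eta$ is homogeneous of degree $k$.
For generic $\eta$, the function $\mathcal W_\eta^{-1}\phi_{\eta-\beta}$ is
$t^\beta$ times a power series in $X$ with nonzero constant term. Comparing lowest
terms in each coset of $\ZZ\alpha$, we see that every $\beta$ occurring in
\eqref{adm} for $L_k$ lies in $Q^+$ and has degree $k$. By the symmetry in
\eqref{adm} it lies in $Q_s^+$. Summing over $k$ gives
\[
L\phi_\eta=\chi(\eta)\phi_\eta+\sum_{0\neq\gamma\in Q_s^+}
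\ell_\gamma(\eta)\phi_{\eta-\gamma},\qquad
\ell_{s\gamma}(s\eta)=\ell_\gamma(\eta),
\]
where the first coefficient is read off from the leading term. Define $u_\beta$ for
$\beta\in Q_s^+$ by $u_0=1$ and
\[
\bigl(\chi(\eta)-\chi(\eta-\beta)\bigr)u_\beta(\eta)=
\sum_{\substack{\beta',\gamma\in Q_s^+,\ \gamma\neq0\\ \beta'+\gamma=\beta}}
u_{\beta'}(\eta)\ell_\gamma(\eta-\beta').
\]
This recurrence is invariant under $s$, so $u_{s\beta}(s\eta)=u_\beta(\eta)$. The
right hand side of \eqref{exp} is then a formal eigenfunction of $L$ with the same
eigenvalue and leading term as $\Phi_\eta$. By \eqref{Gamma} the two are equal.

(ii) For real $\eta$ the terms of $\chi(\eta-\beta)$ are positive, and their sum
tends to infinity with $|\beta|$. So for $\beta\neq0$ and
$\nu\in\mathcal O\cup\{0\}$,
\[
q^{(\eta-\beta,\nu)}\leq\chi(\eta-\beta)\leq C\,|\chi(\eta)-\chi(\eta-\beta)|.
\]
Now \eqref{Gamma} and \eqref{maj} give $|\Gamma_\beta|\leq C^{|\beta|}$.

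Put $Y_\beta=p^{(\beta,\alpha^\vee)/2}Y$. Divided by its leading term, \eqref{exp}
reads
\[
\sum_{\beta\in Q^+}\Gamma_\beta t^\beta=
\sum_{\beta\in Q_s^+}v_\beta t^\beta g(X,Y_\beta)
\]
with constants $v_\beta$, which we take to be zero outside $Q_s^+$. Since
$Y^2\notin p^\ZZ$, Lemma \ref{bounds}(ii) applies to all $Y_\beta$ with a single
$\delta$. From
\[
v_\beta=\Gamma_\beta-\sum_{r\geq1}g_r(Y_{\beta-r\alpha})v_{\beta-r\alpha}
\]
and \eqref{maj} we get $|v_\beta|\leq C^{|\beta|}$. Hence, on $U$,
\[
|S(X)v_\beta t^\beta g(X,Y_\beta)|\leq C^{1+|\beta|}\varepsilon^{\deg\beta},
\]
with $C$ independent of $\varepsilon$. For $\beta\in Q_s^+$ we have
$|\beta|\leq|\beta+s\beta|\leq5\deg\beta$, because $\alpha+s\alpha=0$ and
$|\alpha_j+s\alpha_j|\leq5$. So for small $\varepsilon$ these terms form a normally
convergent series on the polydisc $|X|<2$, $|t_j|<\varepsilon$. Its sum is
holomorphic, with Taylor series $S(X)\sum_\beta\Gamma_\beta t^\beta$.
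\end{proof}

\subsection{Explicit expressions}\leavevmode

\noindent{\bf Proof of Theorem \ref{main}.}
Let $\eta\in E$ be generic. Choose $U$ as in Proposition \ref{expansion} for both
$\eta$ and $s\eta$. The open set $U\cap sU$ is nonempty, since $U$ meets the
hyperplane $x=0$. For generic $z$ in this set, apply \eqref{mform2} to each term of
\eqref{exp}. The coefficients $m_\pm=m_\pm(x,y)$ are the same for all $\eta-\beta$,
so
\begin{align*}
\Phi_\eta(sz)&=K^\perp(\eta)\sum_{\beta\in Q_s^+}u_\beta(\eta)
\bigl(m_+\phi_{\eta-\beta}(z)+m_-\phi_{s\eta-s\beta}(z)\bigr)\\
&=m_+\Phi_\eta(z)+m_-\Phi_{s\eta}(z).
\end{align*}
The last step uses $K^\perp(\eta)u_\beta(\eta)=K^\perp(s\eta)u_{s\beta}(s\eta)$.
Generic points are dense in $E$, so the identity theorem gives
\[
\Phi(s_iz,\xi)=m_+\Phi(z,\xi)+m_-\Phi(z,s_{i^*}\xi)
\]
on $E_\CC\times E_\CC$. Since $2\mu x=\alpha_i(z)$ and
$2\mu y=\wt\alpha_{i^*}(\xi)$, the coefficients $m_\pm\in\mathcal F$ are the two
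expressions in the theorem. Replacing $\xi$ by $\tau_2^{-1}\xi$ gives the required
expansion for $\sigma=s_i$, with only the terms $\tau_1=\tau_2$ and
$\tau_1=\tau_2s_{i^*}$. Iteration gives an expansion for every $\sigma$, because
$\mathcal F$ is stable under $W_0\times W_0$.

For uniqueness, suppose $\sum_{\tau\in W_0}f_\tau\Phi_{\tau\eta}=0$ with
$f_\tau\in\mathcal F$. Choose $\lambda\in\wt\Lambda$ with $\alpha_j(\lambda)>0$ for
all $j$, and take $\eta\in E$ and $z$ generic. As the integer $k$ tends to infinity,
$\Phi_{\tau\eta}(z-k\lambda)$ is asymptotic to a nonzero multiple of
$q^{k(\rho-\tau\eta,\lambda)}$, while the $f_\tau$ do not change. The real numbers
$(\tau\eta,\lambda)$ are distinct. So all $f_\tau$ vanish at these points, and hence
identically. \hfill$\Box$

\end{document}
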